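\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\SSS}{\mathcal S}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{A sharp condition for the Anti-Wick representation of Weyl operators on ultradistribution spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when all Weyl operators with symbols in the global class $\Gamma^{*,\infty}_{A_p,B_p,\rho}$ are Anti-Wick operators up to a regularizing term, on tempered ultradistributions of Beurling and of Roumieu type. If $A_p$ and $B_p$ dominate $p!^{(1+\rho)/2}$, this happens exactly when $A_p,B_p\subset p!^{1/2}M_p^{\rho}$. The sequences may be quasianalytic. The lower bound is not needed for Gevrey sequences, but it cannot be omitted in general. We also characterize uniqueness of the Anti-Wick symbol, and show that beyond the threshold a non-tempered symbol still exists.
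\end{abstract}

\section{Introduction}

The Weyl symbol of the Anti-Wick operator $A_a$ is the convolution of $a$ with a gaussian. In the Shubin classes this convolution can be inverted modulo Schwartz functions, so the two quantizations give the same operators up to regularizing ones (see \cite{NR} and \cite{Shubin}). In this way the positivity of the Anti-Wick quantization becomes available in the Weyl calculus.

Pilipovi\'c and Prangoski \cite[Theorems 3.1 and 3.2]{PP} proved the corresponding result for the infinite order classes $\Gamma^{*,\infty}_{A_p,B_p,\rho}$ of \cite{P}. Here $M_p$ defines the space of tempered ultradistributions, $A_p$ and $B_p$ measure the regularity of the symbols, and $\rho$ is the decay gained by a derivative. Besides Komatsu's conditions $(M.1)$ and $(M.2)$, they assume $(M.3)$ for $M_p$, $(M.3)'$ for $A_p$, and
\[
A_p=B_p\subset M_p^{\rho}.
\]
Their results on non-tempered symbols were developed further in \cite{PPV1} and \cite{PPV2}. Teofanov, Toft and Wahlberg \cite{TTW} expanded Wick operators into finitely many Anti-Wick operators and a remainder. Amour, Lerner and Nourrigat \cite{ALN} defined the Anti-Wick symbol of any operator $\SSS\to\SSS'$ as a generalized function of Gelfand--Shilov type. To our knowledge, the above hypotheses have not been weakened, and no necessary condition was known.

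Our main result, theorem \ref{main}, says that every Weyl operator of the class is an Anti-Wick operator of the class, modulo a regularizing operator, if and only if
\begin{equation}\label{D}
A_p\subset p!^{1/2}M_p^{\rho}\quad\mbox{and}\quad B_p\subset p!^{1/2}M_p^{\rho}.
\end{equation}
When (\ref{D}) fails, it does not help to admit all tempered ultradistributions as Anti-Wick symbols. We do not assume $A_p=B_p$, $(M.3)$ or $(M.3)'$. We use instead the lower bound (\ref{N}), which is weaker than $(M.3)'$ and ensures that the gaussian is a symbol. For $M_p=p!^s$, $A_p=p!^{s_1}$ and $B_p=p!^{s_2}$ we treat all $0\leq s_1,s_2\leq s$. The exact range is then $\max\{s_1,s_2\}\leq \rho s+1/2$, while \cite{PP} covers $1<s_1=s_2\leq\rho s$.

As in \cite{Shubin} and \cite{PP}, we sum the formal inverse of the convolution with cut-off functions. Ours are the classical ones with finitely many controlled derivatives \cite[Sections 1.3 and 1.4]{H}. To recover the other derivatives, we invert the convolution twice and then apply it once. The balance between gaussian decay and Gevrey regularity which underlies (\ref{D}) is familiar in semiclassical analysis, where it gives remainders $\exp(-ch^{-1/(2s-1)})$ (see \cite{HLSZ}). Our counterexamples are lacunary series. Sums of separated blocks were used for a different question on the gaussian convolution in \cite{Looi}.

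The material is arranged in the following way.\\
\indent \textbf{Section 2} fixes the notation for sequences and ultradistribution spaces.\\
\indent In \textbf{Section 3} we study the gaussian convolution on the symbol classes.\\
\indent \textbf{Section 4} contains the main theorem. It also removes the regularizing term from \cite[Theorem 3.1]{PP}.\\
\indent In \textbf{Section 5} we consider uniqueness and non-tempered symbols.\\
\indent In \textbf{Section 6} we remove the lower bound for Gevrey sequences and show that this is impossible for general ones.

\section{Preliminaries}

Put $n=2d$. Points of $\RR^n$ are denoted by $X=(x,\xi)$ or $Y$, and $\jb X=(1+|X|^2)^{1/2}$. We write $\hat f(\zeta)=\int e^{-iY\zeta}f(Y)dY$, and $Z^2=Z_1^2+\dots+Z_n^2$ for $Z\in\CC^n$. The symbol $*$ stands for $(M_p)$ or $\{M_p\}$. Alternatives joined by ``resp.'' refer to these two cases, in this order. The constants $C,c>0$ may change from line to line.

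Throughout, $M_p$, $A_p$ and $B_p$ are positive sequences with $M_0=A_0=B_0=1$, each of which satisfies the following conditions of \cite{K}:\\
\indent $(M.1)$ $M_p^2\leq M_{p-1}M_{p+1}$;\\
\indent $(M.2)$ $M_{p+q}\leq c_0H^{p+q}M_pM_q$, for some $c_0,H\geq1$.\\
Multiplication by a geometric sequence does not change the spaces below, so we assume $M_1,A_1,B_1\geq 1$. For $p\geq1$, put
\[
m_p=M_p/M_{p-1},\qquad \ell_p=\max\{A_p/A_{p-1},\,B_p/B_{p-1}\}.
\]
Since $m_p^p\leq M_{2p}/M_p$, we can fix $H\geq2$ such that
\begin{equation}\label{seq}
M_pM_q\leq M_{p+q}\leq H^{p+q}M_pM_q,\quad M_p\leq m_p^p,\quad m_p^q\leq H^pM_q,\quad m_{2p}\leq Hm_p,
\end{equation}
and likewise for $A_p$ and $B_p$. In particular, $m_p$ and $\ell_p$ grow at most polynomially.

As usual, $A_p\subset M_p$ means that $A_p=O(L^pM_p)$ for some $L>0$, and $A_p\prec M_p$ means this for every $L>0$. By (\ref{seq}), these relations are equivalent to $A_p/A_{p-1}=O(m_p)$ and to $A_p/A_{p-1}=o(m_p)$. We write $\sqsubset$ for $\prec$, resp.\ $\subset$. Our standing assumptions are
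\begin{equation}\label{S}
0<\rho\leq1,\qquad p!^{1/2}\sqsubset M_p,\qquad A_p\subset M_p,\qquad B_p\subset M_p.
\end{equation}
The last two belong to the definition of the symbol classes in \cite{P} and \cite{PP}. Note that (\ref{D}) means $\ell_p=O(\sqrt p\,m_p^{\rho})$.

Let $M(t)=\sup_p\ln(t^p/M_p)$ and $\nu(t)=\#\{p\geq1\,|\,m_p\leq t\}$. The supremum is attained at $p=\nu(t)$, and (\ref{seq}) gives
\begin{equation}\label{nu}
\nu(t)\leq M(et),\qquad M(t)\leq 2\nu(t)\ln H,\qquad 2\nu(t)\leq\nu(Ht).
\end{equation}
The space $\SSS^*$ consists of the smooth $\varphi$ for which
\[
\|\varphi\|_m=\sup_{\gamma,X}\,m^{|\gamma|}|D^{\gamma}\varphi(X)|e^{M(m|X|)}/M_{|\gamma|}
\]
is finite for every, resp.\ some, $m>0$. It carries the projective, resp.\ inductive, limit topology, and $\SSS'^*$ is its dual.

\begin{definition}
A \emph{weight} is a nondecreasing function $v:[0,\infty)\to[1,\infty)$ such that $v(t)=O(e^{M(mt)})$ for some, resp.\ every, $m>0$. A function $g$ on $\RR^n$ is \emph{negligible} if $|g(X)|\leq Ce^{-M(m|X|)}$ for every, resp.\ some, $m>0$.
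\end{definition}

By (\ref{nu}), one may replace $M$ by $\nu$ in both definitions. Products and dilates of weights are weights. By (\ref{S}), every weight is $O(e^{\varepsilon t^2})$ for each $\varepsilon>0$, and gaussians are negligible. If $g$ is negligible, so are $|g|^c$, $v(\jb\cdot)g$ and the convolution of $|g|$ with a gaussian.

Let $G_t(Y)=(4\pi t)^{-n/2}e^{-|Y|^2/(4t)}$ and $G=G_{1/4}=\pi^{-d}e^{-|\cdot|^2}$. We will use the elementary facts
\begin{gather}
|D^{\gamma}G_t(Y)|\leq C_t^{|\gamma|+1}|\gamma|!^{1/2}e^{-|Y|^2/(8t)},\label{gder}\\
\int_{|Y|\geq\jb X/2}G_t(Y)v(\jb{X-Y})dY\leq Ce^{-c\jb X^2},\quad\mbox{uniformly in }0<t\leq1,\label{tail}\\
\left(G*\left(e^{i\zeta\cdot}G(\cdot-Y)\right)\right)(X)=e^{-|\zeta|^2/8}e^{i\zeta(X+Y)/2}G_{1/2}(X-Y).\label{gauss}
\end{gather}

\begin{lemma}\label{interp}
Let $g$ be smooth and negligible. Assume that, for some weight $v$ and for every, resp.\ some, $h>0$,
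\begin{equation}\label{mult}
|D^{\gamma}g(X)|\leq C_hh^{|\gamma|}M_{|\gamma|}v(\jb X),\quad \gamma\in\NN^n,\ X\in\RR^n.
\end{equation}
Then $g\in\SSS^*$.
\end{lemma}
\begin{proof}
Put $U(Y)=g(X+Y)e^{-|Y|^2}$. The function $\delta(X)=\|U\|_{L^1}$ is negligible. The following estimates hold for every, resp.\ some, $h$. By (\ref{gder}) and (\ref{S}), $\|D^{\gamma}U\|_{L^1}\leq Ch^{|\gamma|}M_{|\gamma|}v(2\jb X)$. Hence, by (\ref{seq}),
\[
\jb\zeta^{2(q+n+1)}|\hat U(\zeta)|\leq Ch^{2q}M_q^2v(2\jb X),\quad q\in\NN.
\]
Multiply this by $|\hat U|\leq\delta(X)$ and take the square root. Fourier inversion gives $|D^{\gamma}U(0)|\leq Ch^{|\gamma|}M_{|\gamma|}(\delta(X)v(2\jb X))^{1/2}$, and the last factor is negligible. The derivatives of $e^{|Y|^2}$ at $0$ are bounded by $C^{|\gamma|}|\gamma|!^{1/2}$. So the Leibniz rule, applied to $g(X+Y)=U(Y)e^{|Y|^2}$, gives an estimate of the same form for $D^{\gamma}g(X)$.
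\end{proof}

By (\ref{gder}), $G*f$ satisfies (\ref{mult}) whenever $|f|$ is bounded by a weight.

For $a,b\in\SSS'^*(\RR^{2d})$, the Anti-Wick operator $A_a$ and the Weyl operator $b^w$ map $\SSS^*(\RR^d)$ to $\SSS'^*(\RR^d)$. They are given, in the weak sense, by
\begin{align*}
A_au&=(2\pi)^{-d}\int a(y,\eta)(u,\mathcal G_{y,\eta})_{L^2}\,\mathcal G_{y,\eta}\,dyd\eta,\qquad \mathcal G_{y,\eta}(x)=\pi^{-d/4}e^{ix\eta-|x-y|^2/2},\\
b^wu(x)&=(2\pi)^{-d}\int e^{i(x-y)\xi}\,b((x+y)/2,\xi)u(y)\,dyd\xi.
\end{align*}
An operator is called \emph{$*$-regularizing} if its kernel, or equivalently its Weyl symbol, belongs to $\SSS^*$. We have
\begin{equation}\label{AW}
A_a=(G*a)^w;
\end{equation}
see \cite[Proposition 3.4]{PP} and, for quasianalytic sequences, \cite[Subsection 4.1]{PPV2}. Thus $b^w-A_a$ is $*$-regularizing if and only if $b-G*a\in\SSS^*$.

\section{The symbol classes and the gaussian kernel}

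For $D^{\gamma}=D^{\alpha}_{\xi}D^{\beta}_x$, put $E_{\gamma}=A_{|\alpha|}B_{|\beta|}$. The class $\Gamma=\Gamma^{*,\infty}_{A_p,B_p,\rho}(\RR^{2d})$ consists of the smooth $a$ for which there is a weight $v$ such that, for every, resp.\ some, $h>0$,
\begin{equation}\label{sym}
|D^{\gamma}a(X)|\leq C_hh^{|\gamma|}E_{\gamma}\jb X^{-\rho|\gamma|}v(\jb X)
\end{equation}
for all $\gamma$ and $X$. In \cite{PP} the last factor is $e^{M(m|x|)+M(m|\xi|)}$, for some, resp.\ every, $m>0$. This gives the same class by (\ref{nu}); in the Roumieu case one takes the infimum of the bounds over $m$.

Elements of $\Gamma$ satisfy (\ref{mult}). By (\ref{seq}), the estimates (\ref{sym}) of order $|\gamma|+2j$ at $X$ imply
\begin{equation}\label{lap}
|D^{\gamma}\Delta^ja(X)|\leq C_h(Hh)^{|\gamma|}E_{\gamma}\jb X^{-\rho|\gamma|}v(\jb X)\left(\sqrt nH^2h\ell_j\jb X^{-\rho}\right)^{2j},\quad j\geq1.
\end{equation}

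The lower bound mentioned in the introduction is
\begin{equation}\label{N}
p!^{\sigma}\sqsubset A_p\quad\mbox{and}\quad p!^{\sigma}\sqsubset B_p,\qquad\mbox{where }\sigma=(1+\rho)/2.
\end{equation}
It holds if $A_p$ and $B_p$ satisfy $(M.3)'$, since then $p!\prec A_p,B_p$. It implies $m_p\geq cp^{\sigma}$, so $\nu(t)=O(t^{1/\sigma})$, where $1/\sigma<2$. We will say explicitly when (\ref{N}) is assumed.

Recall the following construction (cf.\ \cite[Theorem 1.3.5]{H}). If $\delta_1,\dots,\delta_Q>0$ have sum at most $\delta$, there is a smooth $\psi:\RR\to[0,1]$ with
\begin{equation}\label{psi}
\psi=0\mbox{ on }(-\infty,0],\quad \psi=1\mbox{ on }[2\delta,\infty),\quad |\psi^{(q)}|\leq 2^q/(\delta_1\cdots\delta_q)\mbox{ for }q\leq Q.
\end{equation}
It is the convolution of the Heaviside function with the normalized characteristic functions of the intervals $[0,\delta_q]$ and with a mollifier supported in $[0,\delta]$.

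\begin{lemma}\label{cut}
Fix $\varepsilon>0$. For $r\geq1$, put $r^+=\sqrt{5n}\,r$ if $\rho<1$ and $r^+=(2r)^{1+\varepsilon}$ if $\rho=1$. There are smooth $\theta_r:\RR^n\to[0,1]$ such that $\theta_r(X)=0$ for $\jb X\leq r$, $\theta_r(X)=1$ for $\jb X\geq r^+$, and
\[
|D^{\gamma}\theta_r(X)|\leq C^{|\gamma|}|\gamma|!^{\sigma}\jb X^{-\rho|\gamma|}\quad\mbox{for }|\gamma|\leq\jb X^2,
\]
with $C$ independent of $r$.
\end{lemma}
\begin{proof}
Put $Q=\lceil (r^+)^2\rceil$. Only $\jb X\leq r^+$ and $1\leq|\gamma|\leq Q$ need to be considered.

If $\rho<1$, take $\delta_q=cr^{\rho}q^{-\sigma}$. Since $2(1-\sigma)=1-\rho$, the sum of these numbers is at most $\delta=r/2$, for a small $c$ independent of $r$. Then $\theta_r(X)=1-\prod_i(1-\psi(|X_i|-r))$ has the required properties.

If $\rho=1$, take $\delta_q=c/q$. For a small $c=c(\varepsilon)$, the sum is at most $\delta=\frac12\ln(r^+/r)$. Put $\theta_r(X)=\psi(\ln(\jb X/r))$. To compute its derivatives of order at most $Q$ at $X$, we may replace $\psi$ by its Taylor polynomial of degree $Q$ at $\ln(\jb X/r)$. By (\ref{psi}), this polynomial is bounded by $2$ on the complex disc of radius $c/4$ about that point. The function $Z\mapsto\frac12\ln((1+(X+Z)^2)/\jb X^2)$ is holomorphic and bounded by $c/4$ on a polydisc of radius $c'\jb X$. The Cauchy inequalities finish the proof.
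\end{proof}

The next result shows that finitely many estimates at each point are enough.

\begin{proposition}\label{heat}
Assume (\ref{N}). Let $f$ be smooth and satisfy (\ref{sym}) for $|\gamma|\leq\jb X^2$. Then $G_t*f$ satisfies (\ref{sym}) for $|\gamma|\leq\jb X^2/4$, uniformly in $0<t\leq1$, and $G*f\in\Gamma$. The new weight is $v(2\,\cdot)$, and the new constants depend on $f$ only through its weight and its constants in (\ref{sym}).
\end{proposition}
\begin{proof}
Put $R=\jb X$ and $q=|\gamma|$. Use (\ref{psi}) with $Q=\lfloor R^2\rfloor$, $\delta=R/(8\sqrt n)$ and $\delta_1=\dots=\delta_Q=\delta/Q$, and put $\chi(Y)=\prod_i(1-\psi(|Y_i|-2\delta))$. Then $\chi=1$ for $|Y|\leq2\delta$, $\chi=0$ for $|Y|\geq R/2$, and $|D^{\gamma}\chi|\leq(CR)^q$ for $q\leq Q$. For $q\leq R^2/4$, write
\[
D^{\gamma}(G_t*f)(X)=\left((\chi G_t)*D^{\gamma}f\right)(X)+\left(D^{\gamma}((1-\chi)G_t)*f\right)(X).
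\]
On the support of $\chi$ we have $R/2\leq\jb{X-Y}\leq2R$. So the hypothesis applies, and the first term is bounded by $C_h(2h)^qE_{\gamma}R^{-\rho q}v(2R)$.

For $|Y|\geq2\delta$ and complex $|Z|\leq|Y|/8$, we have $|G_t(Y+Z)|\leq Ct^{-n/2}e^{-3|Y|^2/(16t)}\leq Ce^{-|Y|^2/8}$. The Cauchy inequalities, the bound $q\leq R^2$ and the Leibniz rule give
\[
|D^{\gamma}((1-\chi)G_t)(Y)|\leq C(CR)^qe^{-|Y|^2/8}.
\]
This function vanishes for $|Y|\leq2\delta$. Hence the second term is bounded by
\[
C(CR)^qe^{-cR^2}\leq C^{q+1}q!^{\sigma}R^{-\rho q},
\]
because $R^{2\sigma q}e^{-cR^2}\leq C^qq!^{\sigma}$. By (\ref{N}), $C^{q+1}q!^{\sigma}\leq C_hh^qE_{\gamma}$ for every, resp.\ some, $h$. This proves the first assertion. If $q>R^2/4$, then (\ref{gder}) gives
\[
|D^{\gamma}(G*f)(X)|\leq C^{q+1}q!^{1/2}v(2R)\leq C^{q+1}q!^{1/2}(2\sqrt q/R)^{\rho q}v(2R),
\]
and we apply (\ref{N}) again.
\end{proof}

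\section{Anti-Wick quantization}

We begin with the passage from Anti-Wick to Weyl symbols. It requires neither (\ref{D}) nor a regularizing term.

\begin{theorem}\label{direct}
Assume (\ref{N}) and let $a\in\Gamma$. Then $A_a=b^w$ with $b\in\Gamma$. Moreover, there is a weight $v$ such that, for every, resp.\ some, $h>0$,
\[
\Big|D^{\gamma}\Big(b-\sum_{j<N}\frac{\Delta^ja}{4^jj!}\Big)(X)\Big|\leq C_h\frac{h^{|\gamma|+2N}E_{\gamma}\max\{A_N,B_N\}^2}{N!\,\jb X^{\rho(|\gamma|+2N)}}\,v(\jb X)
\]
for all $\gamma\in\NN^n$, $N\geq1$ and $\jb X\geq m_N$.
\end{theorem}
\begin{proof}
The first assertion follows from (\ref{AW}) and proposition \ref{heat}. Put $R=\jb X$ and note that $\ell_N^N\leq H^N\max\{A_N,B_N\}$. By Taylor's formula in $t$,
\[
b-\sum_{j<N}\frac{\Delta^ja}{4^jj!}=\frac1{(N-1)!}\int_0^{1/4}(1/4-t)^{N-1}\Delta^N(G_t*a)\,dt.
\]
If $|\gamma|+2N\leq R^2/4$, the estimate follows from proposition \ref{heat} and (\ref{lap}). Otherwise we estimate the terms on the left separately. This gives the bound $K_h^N(Hh)^{|\gamma|}E_{\gamma}\ell_N^{2N}R^{-\rho|\gamma|}v(R)$, for some $K_h$. It is sufficient, because $N\leq\nu(R)=O(R^{1/\sigma})$ implies
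\[
(K_h/h^2)^NN!R^{2N}\leq C_he^{R^2/4}\leq C_he^{|\gamma|+2N}.\qedhere
\]
\end{proof}

For the converse passage we need four lemmas. The first two serve to construct the Anti-Wick symbol. Given $b\in\Gamma$ and $0<t\leq1$, put $b_j=(-t\Delta)^jb/j!$. Differentiating $G_{ut}*\sum_{j<N}u^jb_j$ with respect to $u$, we obtain
\begin{equation}\label{id}
G_t*\sum_{j<N}b_j-b=-N\int_0^1u^{N-1}G_{ut}*b_N\,du.
\end{equation}

\begin{lemma}\label{radii}
Assume (\ref{D}). There is a nondecreasing sequence $r_j\geq1$ such that $r_j=o(m_j)$, resp.\ $r_j=O(m_j)$, and, for every, resp.\ some, $h>0$,
\begin{equation}\label{bj}
|D^{\gamma}b_j(X)|\leq C_hh^{|\gamma|}E_{\gamma}\jb X^{-\rho|\gamma|}v(\jb X)\,2^{-j}\left(r_j/\jb X\right)^{2\rho j},\quad j\geq1.
\end{equation}
Moreover, $r_j^{\rho}=O(\max_{i\leq j}\ell_i/\sqrt i)$.
\end{lemma}
\begin{proof}
By (\ref{lap}) and $j!\geq(j/e)^j$, we have, with $K=2\sqrt{en}H^2$,
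\[
|D^{\gamma}b_j(X)|\leq C_h(Hh)^{|\gamma|}E_{\gamma}\jb X^{-\rho|\gamma|}v(\jb X)\,4^{-j}\left(\frac{Kh\ell_j}{\sqrt j\jb X^{\rho}}\right)^{2j}.
\]
In the Roumieu case put $h_j=h$. In the Beurling case let $h_j\to0$ so slowly that $C_{h_j}=O(2^j)$. Define
\[
r_j=\max\Big\{1,\ \max_{i\leq j}\,(Kh_i\ell_i/\sqrt i)^{1/\rho}\Big\}.
\]
The bounds for $r_j$ follow from (\ref{D}), since $m_j$ increases to infinity. To obtain (\ref{bj}) in the Beurling case, use the above estimate with $h_j$ when $Hh_j\leq h$. The finitely many other $j$ only affect the constant.
\end{proof}

\begin{lemma}\label{rem}
Let $\tilde r_j$ be nondecreasing, with $\tilde r_j=o(m_j)$, resp.\ $\tilde r_j=O(m_j)$, and $\tilde r_j\geq j^{\kappa}$ for some $\kappa>1/2$. Let $f$ be continuous and bounded by a weight, and assume that
\begin{equation}\label{app}
|b_N(Y)|+\Big|f(Y)-\sum_{j<N}b_j(Y)\Big|\leq C2^{-N}v(\jb Y),\quad N\geq1,\ \jb Y\geq\tilde r_N.
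\end{equation}
Then $G_t*f-b$ is negligible.
\end{lemma}
\begin{proof}
Let $R=\jb X$ be large and let $N$ be the largest index with $\tilde r_N\leq R/2$. Then $N\leq R^{1/\kappa}$. By (\ref{id}),
\[
G_t*f-b=G_t*\Big(f-\sum_{j<N}b_j\Big)-N\int_0^1u^{N-1}G_{ut}*b_N\,du.
\]
Evaluate the convolutions at $X$. By (\ref{app}), the points $Y$ with $|Y-X|\leq R/2$ contribute at most $C2^{-N}v(2R)$. By (\ref{lap}) and the polynomial growth of $\ell_j$, we have $|b_j|\leq CR^{CN}v(\jb\cdot)$ everywhere, for $j\leq N$. So, by (\ref{tail}), the other points contribute at most $CR^{CN}e^{-cR^2}\leq Ce^{-cR^2/2}$. Finally, for every, resp.\ some, $m>0$ we have $\tilde r_j\leq m_j/(2m)$ for large $j$. Hence $N\geq\nu(mR)$ for large $R$.
\end{proof}

The other two lemmas give an obstruction and symbols which meet it.

\begin{lemma}\label{test}
Let $p_k\to\infty$ be positive integers, and let the sequence $L_k>0$ take each of the values $2^i$, $i\in\ZZ$, infinitely often. Let $X_k,\zeta_k\in\RR^n$ satisfy
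\begin{equation}\label{par}
|X_k|=L_km_{p_k},\qquad|\zeta_k|^2=9p_k\ln(4H^2),
\end{equation}
and put $\varphi_k=e^{-i\zeta_k\cdot}G(\cdot-X_k)$. If $u=G*a+g$ with $a\in\SSS'^*$ and $g\in\SSS^*$, then
\[
\liminf_{k\to\infty}\,(2H)^{p_k}|\langle u,\varphi_k\rangle|=0.
\]
\end{lemma}
\begin{proof}
By (\ref{gauss}), the Leibniz rule and (\ref{S}), for every, resp.\ every small, $m>0$,
\[
\|G*\varphi_k\|_m\leq e^{-|\zeta_k|^2/8+M(m|\zeta_k|)+M(2m|X_k|)}\|G_{1/2}\|_{2m}\leq Ce^{-|\zeta_k|^2/9+M(2m|X_k|)}.
\]
Also $|\langle g,\varphi_k\rangle|\leq(G*|g|)(X_k)$. Therefore
\[
|\langle u,\varphi_k\rangle|\leq C(4H^2)^{-p_k}e^{M(m|X_k|)}+Ce^{-M(m'|X_k|)}
\]
for some $m$ and every $m'$, resp.\ for every $m$ and some $m'$. In both cases we can choose such $m,m'$ and $L=2^i$ so that $mL\leq1$ and $m'L\geq4H$. By (\ref{seq}), $e^{M(m_p)}\leq H^p$ and $e^{M(4Hm_p)}\geq(4H)^p$. So $|\langle u,\varphi_k\rangle|\leq C(4H)^{-p_k}$ whenever $L_k=L$.
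\end{proof}

For $\rho<1$, put $c_1=1/(4\sqrt{5n})$ and $\chi_R=\theta_{c_1R}-\theta_{4R}$, $R\geq1/c_1$. Then $0\leq\chi_R\leq1$, $\chi_R=1$ for $R/4\leq\jb X\leq4R$, and $\chi_R$ is supported in $c_1R\leq\jb X\leq R/c_1$.

\begin{lemma}\label{lac}
Assume (\ref{N}) and $\rho<1$. Let $p_k$ be strictly increasing positive integers, $R_1\geq1/c_1$ and $R_{k+1}>R_k/c_1^2$. Let $\zeta_k$ be directed along the $\xi_1$-axis if $\ell_{p_k}=A_{p_k}/A_{p_k-1}$, and along the $x_1$-axis otherwise. Assume that $|\zeta_k|\leq R_k$ and $|\zeta_k|R_k^{\rho}=o(\ell_{p_k})$. Then
\[
u(X)=\sum_k(2H)^{-p_k}e^{i\zeta_kX}(G*\chi_{R_k})(X)
\]
belongs to $\Gamma$, $|u|\leq1$, and
\begin{equation}\label{near}
|u(X)-(2H)^{-p_k}e^{i\zeta_kX}|\leq Ce^{-cR_k^2}\quad\mbox{for }R_k/2\leq|X|\leq2R_k.
\end{equation}
\end{lemma}
\begin{proof}
The $\chi_{R_k}$ have disjoint supports. Hence $|u|\leq1$, and the left side of (\ref{near}) is at most $2G*(1-\chi_{R_k})$. This gives (\ref{near}).

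Put $\phi_k=G*\chi_{R_k}$ and $q=|\gamma|$. Apply proposition \ref{heat} in the Roumieu case, with $p!^{\sigma}$ in place of $A_p$ and $B_p$ and with $v=1$. It gives $|D^{\gamma}\phi_k|\leq C^{q+1}q!^{\sigma}\jb X^{-\rho q}$, uniformly in $k$.

For $\jb X\leq2R_k/c_1$ we have $|\zeta_k|\jb X^{\rho}\leq\varepsilon_k\ell_{p_k}$, where $\varepsilon_k\to0$. So, by (\ref{seq}) and the choice of the direction,
\[
|D^{\gamma}e^{i\zeta_kX}|\leq C_hH^{p_k}h^qE_{\gamma}\jb X^{-\rho q}
\]
for every $h>0$. The constant $C_h$ accounts for the finitely many $k$ with $\varepsilon_k>h$, as $E_{\gamma}^{1/q}\to\infty$. For $\jb X\geq2R_k/c_1$, the distance from $X$ to the support of $\chi_{R_k}$ is at least $\jb X/2$, and (\ref{gder}) gives
\[
|D^{\gamma}(e^{i\zeta_kX}\phi_k)|\leq C^{q+1}(\jb X+\sqrt q)^qe^{-c\jb X^2}\leq C^{q+1}q!^{\sigma}\jb X^{-\rho q}.
\]
By (\ref{N}) and the Leibniz rule, the $k$-th term of $u$ satisfies (\ref{sym}) with $v=1$ and with constants $2^{-p_k}C_h$. Thus $u\in\Gamma$.
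\end{proof}

\begin{theorem}\label{main}
Assume (\ref{N}). The following conditions are equivalent.
\begin{itemize}
\item[a)] $A_p\subset p!^{1/2}M_p^{\rho}$ and $B_p\subset p!^{1/2}M_p^{\rho}$.
\item[b)] For every $b\in\Gamma$ there are $a\in\Gamma$ and a $*$-regularizing $T$ with $b^w=A_a+T$.
\item[c)] For every $b\in\Gamma$ there are $a\in\SSS'^*(\RR^{2d})$ and a $*$-regularizing $T$ with $b^w=A_a+T$.
\end{itemize}
\end{theorem}
\begin{proof}
Assume $a)$ and let $b\in\Gamma$. Take $t=1/2$ and $r_j$ as in lemma \ref{radii}. Fix $1/2<\kappa<\sigma$ and replace $r_j$ by $\max\{r_j,j^{\kappa}\}$. Then (\ref{bj}) still holds, and $r_j=o(m_j)$, resp.\ $O(m_j)$.

If $\rho<1$, the same bound holds for $r_j^+$. Let $\rho=1$. Then $j=O(m_j)$, $\ell_j=O(m_j)$ and $m_j$ grows at most polynomially. So the last assertion of lemma \ref{radii} gives $r_j=O(m_j^{1-\varepsilon})$ for some $\varepsilon>0$. With this $\varepsilon$ in lemma \ref{cut}, we get $r_j^+=o(m_j)$.

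In either case, define the locally finite sum
\[
f=b+\sum_{j\geq1}\theta_{r_j}b_j.
\]
We have $\jb X\geq r_j$ on the support of $\theta_{r_j}$. By (\ref{bj}), lemma \ref{cut}, (\ref{N}) and the Leibniz rule, $f$ satisfies (\ref{sym}) for $|\gamma|\leq\jb X^2$. Hence $a=G*f\in\Gamma$, by proposition \ref{heat}. If $\jb Y\geq r_N^+$, then $\theta_{r_j}(Y)=1$ for all $j\leq N$. So (\ref{bj}) implies (\ref{app}) with $\tilde r_j=r_j^+$. By lemma \ref{rem}, $G*a-b=G_{1/2}*f-b$ is negligible. By lemma \ref{interp} it belongs to $\SSS^*$. This proves $b)$.

Clearly $b)$ implies $c)$. Suppose that $a)$ fails. Then $\rho<1$, by (\ref{S}), and $\ell_p/(\sqrt p\,m_p^{\rho})$ is unbounded. Fix $L_k$ as in lemma \ref{test}. Since $m_p^2/p\to\infty$, we can choose $p_k$ inductively so that $R_k=L_km_{p_k}$ and vectors $\zeta_k$ of the length given in (\ref{par}) satisfy the assumptions of lemma \ref{lac}, and $p_k=o(R_k^2)$. Let $u\in\Gamma$ be the symbol of that lemma and take any $X_k$ with $|X_k|=R_k$. By (\ref{near}),
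\[
\langle u,\varphi_k\rangle=(2H)^{-p_k}+O(e^{-cR_k^2}).
\]
Hence $(2H)^{p_k}\langle u,\varphi_k\rangle\to1$. By lemma \ref{test}, $c)$ fails for $b=u$.
\end{proof}

\section{Uniqueness and non-tempered symbols}

In this section we assume (\ref{N}). Both results rest on a bound for the high frequencies of a symbol.

\begin{lemma}\label{high}
Let $a\in\Gamma$ and $U_X(Y)=a(X+Y)G(Y)$. There are $C_1>0$ and a weight $v$ with the following property. For every $\lambda>0$ and all sufficiently large $R=\jb X$, the numbers $p=\nu(\lambda R)$ and $\Lambda=C_1(\ell_pR^{-\rho}+\sqrt p)$ satisfy
\[
\Lambda\leq R^{1-\rho/3},\qquad\int_{|\zeta|\geq\Lambda}|\hat U_X(\zeta)|d\zeta\leq2^{-p}v(R).
\]
\end{lemma}
\begin{proof}
The first inequality follows from $\ell_p\leq Cm_p\leq C\lambda R$ and $\sqrt p=O(R^{1/(1+\rho)})$. Fix one $h$ in (\ref{sym}) and note that $E_{\gamma}\leq\ell_p^{|\gamma|}$ for $|\gamma|\leq p$. Use (\ref{gder}) and integrate separately over $|Y|\leq R/2$ and $|Y|\geq R/2$. We get
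\[
\|D_i^pU_X\|_{L^1}\leq Cv(2R)(C\ell_pR^{-\rho}+C\sqrt p)^p+C(C\ell_p+C\sqrt p)^pe^{-cR^2},\quad i=1,\dots,n,
\]
with constants independent of $\lambda$. The last term tends to $0$, because $p\ln R=o(R^2)$. So $|\hat U_X(\zeta)|\leq Cv(2R)(\Lambda/(2|\zeta|))^p$ for a suitable $C_1$. We integrate this, with $p>n$, and absorb $\Lambda^n\leq R^n$ in the weight.
\end{proof}

\begin{theorem}\label{uniq}
The following conditions are equivalent.
\begin{itemize}
\item[a)] If $a\in\Gamma$ and $A_a$ is $*$-regularizing, then $a\in\SSS^*$.
\item[b)] There is $K\geq1$ such that $\ell_p\leq Km_p^{\rho}\,\nu(Km_p)^{1/2}$ for all $p\geq1$.
\end{itemize}
They follow from (\ref{D}), and they are equivalent to (\ref{D}) if $M_p$ satisfies $(M.3)$.
\end{theorem}
\begin{proof}
Assume $b)$, and let $a\in\Gamma$ and $g=G*a\in\SSS^*$. The function $g$ is entire, and $|g(X+iY)|\leq Ce^{|Y|^2}v(2\jb X)$. Fix $X$, and put $R=\jb X$ and $F(Z)=g(X+Z)e^{-Z^2}$. Then $|F(Z)|\leq Cv(4R)e^{2|\mathrm{Im}\,Z|^2}$, and $\delta(X)=\sup_{\RR^n}|F|$ is negligible. The three lines theorem for $z\mapsto F(zY)$, $0\leq\mathrm{Im}\,z\leq2$, gives
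\[
|F(iY)|\leq\delta_1(X)e^{4|Y|^2},
\]
where $\delta_1(X)=(C\delta(X)v(4R))^{1/2}$ is negligible. Since $\hat U_X(\zeta)=e^{-|\zeta|^2/4}g(X-i\zeta/2)$, we get $|\hat U_X(\zeta)|\leq\delta_1(X)e^{|\zeta|^2}$. By Fourier inversion at $Y=0$ and lemma \ref{high},
\[
|a(X)|\leq CR^n\delta_1(X)e^{\Lambda^2}+C2^{-\nu(\lambda R)}v(R)
\]
for large $R$. By $b)$ and $m_p\leq\lambda R$, we have $\Lambda^2\leq C(1+\lambda^2)\nu(K\lambda R)$, with $C$ independent of $\lambda$. So the first term is negligible for every, resp.\ every small, $\lambda$. It follows that $a$ is negligible, and $a\in\SSS^*$ by lemma \ref{interp}.

Suppose that $b)$ fails. Then $\rho<1$, and for each $k$ there are arbitrarily large $p_k$ with $\ell_{p_k}>k^2m_{p_k}^{\rho}\nu(k^2m_{p_k})^{1/2}$. Put $R_k=km_{p_k}$ and $|\zeta_k|^2=\nu(kR_k)$. If $p_k$ grows fast enough, lemma \ref{lac} applies and gives $u\in\Gamma$. By (\ref{near}), $|u(X)|\geq\frac12(2H)^{-p_k}$ for $|X|=R_k$ and large $k$. As $e^{-M(mR_k)}\leq(mk)^{-p_k}$ for every $m>0$, we have $u\notin\SSS^*$. On the other hand, (\ref{gauss}) gives
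\[
|G*u|\leq G_{1/2}*\sum_ke^{-\nu(kR_k)/8}\chi_{R_k}.
\]
The right side is negligible, so $G*u\in\SSS^*$ and $a)$ fails.

Finally, (\ref{D}) implies $b)$ because $\nu(m_p)\geq p$. Under $(M.3)$ one has $M(mm_p)=O(p)$ for each $m>0$ \cite[Lemma 2.1]{PP}. Then $\nu(Km_p)=O(p)$, so $b)$ implies (\ref{D}).
\end{proof}

In \cite[Section 5]{PP}, formula (\ref{AW}) is taken as the definition of $A_a$ for non-tempered $a$ whose convolution with $G$ exists. With such symbols the obstruction of theorem \ref{main} disappears.

\begin{proposition}
For every $b\in\Gamma$ there is a smooth function $a$ such that $|a(X)|\leq C\exp(C|X|^{2-2\rho/3})$ and $b-G*a\in\SSS^*$.
\end{proposition}
\begin{proof}
Define $U_Y$ as in lemma \ref{high}, with $b$ in place of $a$. Apply Fourier inversion to $U_Y(X-Y)=b(X)G(X-Y)$, multiply by $G_{1/2}(X-Y)$ and integrate in $Y$. For a constant $c_2>0$ we obtain
\begin{equation}\label{inv}
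b(X)=c_2\iint\hat U_Y(\zeta)e^{i\zeta(X-Y)}G_{1/2}(X-Y)\,d\zeta dY.
\end{equation}
Let $\Omega=\{(Y,\zeta)\,|\,|\zeta|\leq\jb Y^{1-\rho/3}\}$ and
\[
a(X)=c_2\iint_{\Omega}\hat U_Y(\zeta)e^{|\zeta|^2/2}e^{2i\zeta(X-Y)}G(X-Y)\,d\zeta dY.
\]
Since $|\hat U_Y|\leq Cv(2\jb Y)\leq C\exp(C\jb Y^{1/\sigma})$, the function $a$ has the stated growth. By (\ref{gauss}), $G*a$ is the part of (\ref{inv}) taken over $\Omega$. The remaining part is negligible, by lemma \ref{high}. On $\Omega$ we have $|\zeta|^q\leq C_hh^qM_q\exp M(\jb Y^{1-\rho/4})$ for every $h>0$, and the last factor is a weight. Hence $G*a$ satisfies (\ref{mult}), and lemma \ref{interp} applies.
\end{proof}

\section{Gevrey sequences}

We now drop (\ref{N}). Note that lemmas \ref{radii}, \ref{rem} and \ref{test} did not use it.

\begin{theorem}\label{gev}
Let $M_p=p!^s$, where $s>1/2$, resp.\ $s\geq1/2$. Let $A_p=p!^{s_1}$ and $B_p=p!^{s_2}$, where $0\leq s_1,s_2\leq s$. Then each of the conditions $b)$ and $c)$ of theorem \ref{main} is equivalent to $\max\{s_1,s_2\}\leq\rho s+1/2$.
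\end{theorem}
\begin{proof}
By symmetry we may assume $s_1\leq s_2$. Recall that $M(t)$ is comparable with $t^{1/s}$ for large $t$.

Let $s_2>\rho s+1/2$. Take $p_k=9^k$ and $L_k,X_k,\zeta_k$ as in lemma \ref{test}, with $\zeta_k$ along the positive $x_1$-axis. The function $u=\sum_k(2H)^{-p_k}e^{i\zeta_kX}$ depends only on $x_1$, and $|D^q_{x_1}u|\leq C^{q+1}q!^{1/2}$. Choose $s'>s$ with $\rho s'+1/2<s_2$. Since $\jb X^{\rho q}\leq C^qq!^{\rho s'}\exp(\jb X^{1/s'})$, we have $u\in\Gamma$. For $l\neq k$,
\[
|\langle e^{i\zeta_l\cdot},\varphi_k\rangle|=e^{-|\zeta_l-\zeta_k|^2/4}\leq e^{-|\zeta_k|^2/9}=(4H^2)^{-p_k}.
\]
So $(2H)^{p_k}\langle u,\varphi_k\rangle\to1$, and $c)$ fails by lemma \ref{test}.

Now let $s_2\leq\rho s+1/2$. We have to prove $b)$, and by theorem \ref{main} we may assume $s_1\leq\sigma$, resp.\ $s_1<\sigma$. Put $\tau=(1-s_1)/(1-\rho)$, with $\tau=\infty$ if $\rho=1$. Then $\tau\geq1/2$, resp.\ $\tau>1/2$. Call $\tau$ \emph{large} if $\tau\geq s$, resp.\ $\tau>s$. Let $b\in\Gamma$, define $b_j$ with $t=1/4$, and write $q=|\gamma|$.

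\emph{Case 1: $\tau$ is large or $\tau\geq1$.} We claim that, for some weight $v$ and every, resp.\ some, $h$,
\begin{equation}\label{imp}
|D^{\gamma}b(X)|\leq C_hh^qE_{\gamma}r^{-\rho q}v(r)\quad\mbox{whenever }\jb X\leq r.
\end{equation}
Fix $\gamma$, $X$ and $r$. Let $F(y)$, $y\in\RR$, be the value of $D^{\gamma}b$ at the point obtained from $X$ by replacing $\xi_1$ with $y$. By (\ref{sym}) and Taylor's formula, $F$ is entire and, for every, resp.\ some, $h$,
\begin{equation}\label{tay}
|F(y+z)|\leq C_hh^qE_{\gamma}\jb y^{-\rho q}v(r+|y|)\,\Psi(h|z|\jb y^{-\rho}),\qquad\Psi(t)=\sum_kt^kk!^{s_1-1}.
\end{equation}
If $s_1<1$, then $\Psi(t)\leq C\exp(Ct^{1/(1-s_1)})$. The value $s_1=1$ occurs only in the Beurling case with $\rho=1$. In the Beurling case we may assume $h\leq1/4$.

If $\tau$ is large, take $y=r$ and $z=\xi_1-r$. The last factor in (\ref{tay}) is bounded if $\rho=1$, and is $O(\exp(Cr^{1/\tau}))$ otherwise. This gives (\ref{imp}).

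If $\tau$ is not large, then $1\leq\tau\leq s$ and $\ln v(t)=o(t)$. Put $F_1(z)=z^{\lfloor\rho q\rfloor}F(z)/((2h)^qE_{\gamma})$. Using (\ref{tay}) with centre $|z|$, we see that $F_1$ is of exponential type. For $0<\vartheta\leq1$, $y=\mathrm{Re}\,z$ and $|\mathrm{Im}\,z|\leq\vartheta|y|$, (\ref{tay}) gives
\[
|F_1(z)|\leq Cv(r+|y|)\exp\left(C\vartheta^{1/(1-s_1)}|y|^{1/\tau}\right).
\]
Either $\tau>1$ or $s_1=\rho>0$. So, given $\varepsilon>0$, the right side is at most $C_{\varepsilon}e^{\varepsilon r+\varepsilon\vartheta|y|}$ for a small $\vartheta$. Apply the Phragm\'en--Lindel\"of theorem to $F_1e^{\pm i\varepsilon z}$ in the two remaining sectors, whose opening is less than $\pi$. It yields $|F_1(z)|\leq C_{\varepsilon}e^{\varepsilon r+\varepsilon|z|}$ on $\CC$, with $C_{\varepsilon}$ independent of $\gamma$, $X$ and $r$.

If $s=1$, we are in the Roumieu case, and this bounds $\max_{|z|=r}|F_1|$ by a weight in $r$. If $s>1$, we use that $F_1$ is of type zero and that $|F_1(y)|\leq C\exp(mr^{1/s}+m|y|^{1/s})$ on $\RR$, for some, resp.\ every, $m$. Put $m'=m/\cos(\pi/(2s))$. The Phragm\'en--Lindel\"of theorem for $F_1\exp(-m'(\mp iz)^{1/s})$ in the two half-planes gives $\max_{|z|=r}|F_1|\leq C\exp(2m'r^{1/s})$. In both cases (\ref{imp}) follows from the maximum principle for $F$ on $|z|\leq r$, as $r^{-\lfloor\rho q\rfloor}\leq r^{1-\rho q}$.

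Now repeat the proof of lemma \ref{radii}, starting from (\ref{imp}), and take $r=\max\{\jb X,r_j\}$. We get
\[
|D^{\gamma}b_j(X)|\leq C_hh^qE_{\gamma}\jb X^{-\rho q}v(\jb X)\,2^{-j}v(r_j),
\]
where $\ln v(r_j)=o(j)$. Hence $a=\sum_jb_j\in\Gamma$. Letting $N\to\infty$ in (\ref{id}), we obtain $G*a=b$.

\emph{Case 2: $\tau<1$ and $\tau$ is not large.} Choose $\tau<\kappa<\min\{1,s\}$, resp.\ $\kappa=\tau$, and put $\sigma'=1-\kappa(1-\rho)$. Then $1/2<\kappa<1$ and $p!^{\sigma'}\sqsubset A_p,B_p$. The Gelfand--Shilov space $S^{1-\kappa}_{\kappa}$ is nontrivial \cite[Chapter IV, \S8]{GS}. So there is an entire function $\phi$ on $\CC^n$ with $\phi(0)=1$ and
\[
|\phi(X+iY)|\leq C\exp(-c|X|^{1/\kappa}+C|Y|^{1/\kappa}).
\]
Take $r_j$ from lemma \ref{radii} and put $R_j=Lj^{\kappa}\max_{i\leq j}r_ii^{-\kappa}$, where $L\geq1$ will be fixed below. Then $R_j\geq\max\{Lr_j,j^{\kappa}\}$, $R_j/j^{\kappa}$ is nondecreasing, and $R_j=o(m_j)$, resp.\ $O(m_j)$. Define
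\[
\Theta_j(Z)=P_j(\phi(Z/R_j)),\qquad P_j(z)=\sum_{k=0}^j\binom{5j}kz^k(1-z)^{5j-k}.
\]
Note that $|P_j(z)|\leq(1+2|z|)^{5j}$ and that $\Theta_j$ vanishes to order at least $4j$ at $0$.

On the polydisc about $X$ of radius $c\max\{|X|,R_j,q^{\kappa}\}$, with $c$ small, we have $|\phi(Z/R_j)|\leq Ce^{Cq/j}$. Hence $|\Theta_j|\leq C^{j+q}$ there, and the Cauchy inequalities give
\[
|D^{\gamma}\Theta_j(X)|\leq C^{j+q}q!^{\sigma'}\max\{\jb X,R_j\}^{-\rho q}.
\]
The same argument bounds $|D^{\gamma}\Theta_j|$ by $C^{j+q}q!^{\sigma'}R_j^{-\rho q}$ on the complex ball $|Z|\leq R_j$. If $\jb X<R_j$ and $q<2j$, the Schwarz lemma therefore gives the additional factor $(|X|/R_j)^{2j}$. Thus, for all $X$ and $\gamma$,
\[
|D^{\gamma}\Theta_j(X)|\leq C_2^{j+q}q!^{\sigma'}\jb X^{-\rho q}(\jb X/R_j)^{2\rho j}.
\]
Since $1-P_j$ is the sum of the binomial terms with $k>j$, we also have
\[
|1-\Theta_j(X)|\leq C_2^j\exp(-cj|X/R_j|^{1/\kappa}).
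\]
Here $C_2\geq1$ does not depend on $L$. Fix $L$ with $L^{2\rho}\geq C_2$. By (\ref{bj}), $\Theta_jb_j$ satisfies (\ref{sym}) with constants $2^{-j}C_h$. So $a=b+\sum_{j\geq1}\Theta_jb_j\in\Gamma$.

For $j<N$ we have $j|Y/R_j|^{1/\kappa}\geq N|Y/R_N|^{1/\kappa}$. Hence, for a large constant $L'$,
\[
|(1-\Theta_j(Y))b_j(Y)|\leq C2^{-j-N}v(\jb Y),\quad 1\leq j<N,\ \jb Y\geq L'R_N.
\]
So (\ref{app}) holds with $f=a$ and $\tilde r_j=L'R_j$. Lemmas \ref{rem} and \ref{interp} give $G*a-b\in\SSS^*$.
\end{proof}

For arbitrary sequences which violate (\ref{N}) we do not have a characterization. The following example shows that it cannot be (\ref{D}).

\begin{example}
Let $M_p=p!^3$, $\rho=3/4$ and $A_p=B_p=\ell_1\cdots\ell_p$, where
\[
p^{1/3}\leq\ell_p\leq p^3,\qquad\ell_p\leq\ell_{p+1}\leq(1+1/p)^4\ell_p.
\]
By alternating the slowest and the fastest growth allowed, we arrange that each of the bounds $p^{1/3}$ and $p^3$ is attained infinitely often. Since $\ell_{2p}\leq16\ell_p$, conditions $(M.1)$, $(M.2)$ and (\ref{S}) hold, while (\ref{D}) fails. We show that $\Gamma$ equals the class $\Gamma_0$ defined by $A_p=B_p=p!^{1/3}$. By theorem \ref{gev}, condition $b)$ of theorem \ref{main} then holds for $\Gamma$.

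Clearly $\Gamma_0\subseteq\Gamma$. Let $b\in\Gamma$, so that $|b(X)|\leq K\exp(m\sum_i|X_i|^{1/3})$ for some, resp.\ every, $m$, with $K=K(m)$. Take a large $q$ with $\ell_q=q^{1/3}$ and put $R=\sqrt q$. Let $P$ be the Taylor polynomial of $b$ of degree $q-1$ at a real point of norm $R$. For $|\gamma|\leq q$ we have $E_{\gamma}\leq R^{2|\gamma|/3}$. Hence $|P|\leq\exp(CR^{11/12})$ on the polydisc $|Z_i|\leq R$. At its real points, $|P-b|\leq Cv(CR)(CR^{-1/3})^q$, which tends to $0$.

In a half-disc of radius $R$, the harmonic measure of the arc at $z$ is at most $C|z|/R$. Apply the two constants theorem to $P\exp(-2m(\mp iZ_i)^{1/3})$, in one variable after another. On the polydisc we obtain
\[
|P(Z)|\leq(K+1)\exp\sum_i\left(2m|Z_i|^{1/3}+CR^{-1/12}|Z_i|\right).
\]
Let $q\to\infty$. By Montel's theorem, $b$ extends to an entire function with $|b(Z)|\leq(K+1)e^{2nm|Z|^{1/3}}$. For $k=|\gamma|$, the Cauchy inequalities with radius $\max\{\jb X,k^3\}$ give
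\[
|D^{\gamma}b(X)|\leq(K+1)e^{Cmk}k!^{1/4}\jb X^{-3k/4}e^{Cm\jb X^{1/3}}.
\]
As $k!^{1/4}\prec k!^{1/3}$, we conclude that $b\in\Gamma_0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ALN} L. Amour, N. Lerner, J. Nourrigat, \emph{On the anti-Wick symbol as a Gelfand-Shilov generalized function}, Proc. Amer. Math. Soc. 148 (2020), 2909--2914.

\bibitem{GS} I. M. Gelfand, G. E. Shilov, \emph{Generalized Functions}, Vol. 2, Academic Press, 1968.

\bibitem{HLSZ} M. Hitrik, R. Lascar, J. Sj\"ostrand, M. Zerzeri, \emph{Semiclassical Gevrey operators in the complex domain}, arXiv:2009.09125.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{K} H. Komatsu, \emph{Ultradistributions, I. Structure theorems and a characterization}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 20 (1973), 25--105.

\bibitem{Looi} S. Looi, \emph{Counterexamples to the Berger-Coburn conjecture}, arXiv:2601.20859.

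\bibitem{NR} F. Nicola, L. Rodino, \emph{Global Pseudo-Differential Calculus on Euclidean Spaces}, Birkh\"auser, 2010.

\bibitem{PP} S. Pilipovi\'c, B. Prangoski, \emph{Anti-Wick and Weyl quantization on ultradistribution spaces}, J. Math. Pures Appl. 103 (2015), 472--503; arXiv:1303.5561.

\bibitem{PPV1} S. Pilipovi\'c, B. Prangoski, Dj. Vu\v ckovi\'c, \emph{Convolution with the kernel $e^{s\langle x\rangle^q}$, $q\geq1$, $s>0$ within ultradistribution spaces}, arXiv:2106.03265.

\bibitem{PPV2} S. Pilipovi\'c, B. Prangoski, Dj. Vu\v ckovi\'c, \emph{Extension of localisation operators to ultradistributional symbols with super-exponential growth}, arXiv:2408.02437.

\bibitem{P} B. Prangoski, \emph{Pseudodifferential operators of infinite order in spaces of tempered ultradistributions}, J. Pseudo-Differ. Oper. Appl. 4 (2013), 495--549.

\bibitem{Shubin} M. A. Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, 2001.

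\bibitem{TTW} N. Teofanov, J. Toft, P. Wahlberg, \emph{Pseudo-differential operators with isotropic symbols, Wick and anti-Wick operators, and hypoellipticity}, J. Math. Pures Appl. 167 (2022), 48--100.

\end{thebibliography}

\end{document}
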